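\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{tests}{The Dvoretzky--Erd\H os and Spitzer tests}
\theoremstyle{definition}
\newtheorem{openprob}[thm]{Open problem}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\textup{(\alph{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\bdy}{\partial}
\newcommand{\lP}{\underline{H}}
\newcommand{\uP}{\overline{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\overline{B}}

\begin{document}

\title{Integral tests and exact boundary jumps\\
for the $p$-parabolic equation\\ in general soda can domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract}.
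We give an explicit necessary and sufficient condition for the regularity of
the origin for $\partial_t u=\Delta_p u$ in the domains
$\{(x,t): -T_0<t<0,\ r(-t)<|x|<1\}$, where $r$ is an arbitrary nondecreasing
radius and $1<p\le n$. Power functions $r$ were treated by Bj\"orn--Bj\"orn
and Avelin--Parviainen. Our condition includes the range $p\le 2n/(n+1)$, in which
no Wiener criterion is known. At $p=2n/(n+1)$ it is an exponential integral
test with an iterated logarithm as its borderline. For $p\le 2n/(n+1)$ and
nondecreasing $r(\tau)/\tau^{1/p}$ we also compute exactly the largest amount by which a Perron
solution can miss its boundary value at the origin. Finally, we prove a
Petrovski\u\i\ test valid for all $1<p<2$.

\medskip\noindent
\emph{Key words and phrases}: boundary regularity, critical exponent, integral test,
Perron method, $p$-parabolic equation, soda can domain.}

\section{General soda cans}

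In the 1950s, Dvoretzky--Erd\H os~\cite{DE} and Spitzer~\cite{Spitzer} found
out how closely Brownian motion returns to its starting point. After time
inversion and translation into potential theory (see Doob~\cite{Doob}),
their results read as follows.

\begin{tests}
Let $\rho>0$ be nondecreasing with $\rho(0+)=0$. The origin is regular for the
heat equation with respect to
$\{(x,t)\in\R^n\times(-1,0): (-t)^{1/2}\rho(-t)<|x|<1\}$ if and only if
\[
\int_0 \rho(\tau)^{n-2}\,\frac{d\tau}{\tau}=\infty \quad (n\ge3),
\qquad
\int_0 \frac{1}{|\log\rho(\tau)|}\,\frac{d\tau}{\tau}=\infty \quad (n=2).
\]
\end{tests}

Here $\int_0$ is an integral over a small interval $(0,\tau_0)$.
Our aim is to find the corresponding tests for the $p$-parabolic equation
\begin{equation}\label{eq-para}
\partial_t u-\Delta_p u=0,\qquad
\Delta_p u=\operatorname{div}(|\nabla u|^{p-2}\nabla u),
\end{equation}
in $\R^{n+1}$, $n\ge2$. Let $r:(0,T_0)\to(0,1)$ be nondecreasing and
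right-continuous, with $r(0+)=0$. The \emph{general soda can} with radius $r$ is
\[
\Theta_r=\{(x,t): -T_0<t<0 \text{ and } r(-t)<|x|<1\}.
\]
Throughout the paper,
\[
\rho(\tau)=\frac{r(\tau)}{\tau^{1/p}},\qquad p_*=\frac{2n}{n+1}
\qquad\text{and}\qquad \la=n(p-2)+p=(n+1)(p-p_*).
\]

The choice $r(\tau)=(\tau/\theta)^{1/l}$, $T_0=\theta$, gives the soda cans
$\Theta_{l,\theta}$ of Bj\"orn--Bj\"orn--Gianazza--Parviainen~\cite{BBGP}.
Bj\"orn--Bj\"orn~\cite{BB} decided their regularity for $p<p_*$, $p=2$ and
$p>n$, and in part for the other $p$. The remaining cases were settled by
Avelin--Parviainen~\cite{AP1}.

\begin{thm}\label{thm-AP}
\textup{(\cite[Theorem~1.1]{AP1})}
The origin is regular with respect to $\Theta_{l,\theta}$ precisely in the
following cases\/\textup: $p<p_*$ and $l>p$\textup; $p_*\le p<n$ and
$l\ge p$\textup; $p\ge n$.
\end{thm}

For $p>n$, the proof of \cite[Proposition~1.3]{BB} shows that the origin is
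regular even for a punctured cylinder, and hence for every $\Theta_r$. For the
other $p$ we have the following characterization, which is our main result.
No monotonicity of $\rho$ is assumed.

\begin{thm}\label{thm-main}
Let $1<p\le n$. The origin is regular with respect to $\Theta_r$ if and only if
\begin{enumerate}
\item\label{m-n}
$\displaystyle\int_0\frac{1}{\log(e+1/\rho(\tau))}\,\frac{d\tau}{\tau}=\infty$,
when $p=n$\textup;
\item\label{m-super}
$\displaystyle\int_0\rho(\tau)^{p(n-p)/\la}\,\frac{d\tau}{\tau}=\infty$,
when $p_*<p<n$\textup;
\item\label{m-crit}
$\displaystyle\int_0 e^{-c/\rho(\tau)^p}\,\frac{d\tau}{\tau}=\infty$
for every $c>0$, when $p=p_*$\textup;
\item\label{m-sub}
$\displaystyle\limsup_{\tau\to0+}\rho(\tau)=\infty$, when $p<p_*$.
\end{enumerate}
\end{thm}

Taking $\rho(\tau)=\theta^{-1/l}\tau^{1/l-1/p}$ recovers Theorem~\ref{thm-AP} for
$p\le n$. Table~\ref{table} shows where the borderlines really lie.
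For $p=2$ and monotone $\rho$ we get back the two classical tests. The
first of them is also proved in \cite[Proposition~5.2]{BB}, and Spitzer's is the test
asked for in \cite[Open problem~1.11(b)]{BB}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
range & $\rho(\tau)$ for small $\tau$ & regular if and only if\\ \hline\hline
$p=n$ & $\exp(-|\log\tau|^{\alpha})$ & $\alpha\le1$\\ \hline
$p_*<p<n$ & $|\log\tau|^{-\alpha}$ & $\alpha\le\la/(p(n-p))$\\ \hline
$p=p_*$ & $(\log|\log\tau|)^{-\alpha}$ & $\alpha<1/p$\\ \hline
$p<p_*$ & $|\log\tau|^{-\alpha}$ & $\alpha<0$\\ \hline
\end{tabular}
\caption{Borderline examples for Theorem~\ref{thm-main}.}\label{table}
\end{table}

In a second paper, Avelin--Parviainen~\cite{AP2} proved a Wiener criterion for
arbitrary bounded open sets when $p>p_*$, $p\ne2$. It is stated in terms of
capacitary potentials or intrinsic capacities, and its applications include
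$\Theta_{l,\theta}$ for $2<p<n$ and logarithmically shrinking tubes. For $p\ne2$,
parts \ref{m-n} and \ref{m-super} thus give the explicit form of that criterion
for all soda cans, although our proof does not use it. Parts \ref{m-crit}
and \ref{m-sub} are outside its range. There, as far as we know, only
power functions $r$ (and what follows from them by inclusion) have been treated
before.

We can also measure how badly regularity fails. With $\lP f$ denoting the lower
Perron solution, define the \emph{jump} at the origin by
\[
J=\sup_{f\in C(\bdy\Theta_r)}\Bigl(f(0,0)-
\liminf_{\Theta_r\ni\xi\to(0,0)}\lP f(\xi)\Bigr)\in[0,\infty].
\]
The origin is regular if and only if $J=0$. For a linear equation, $J$ can
only be $0$ or $\infty$. This dichotomy persists exactly as long as $p>p_*$.

\begin{thm}\label{thm-jump}
If $p_*<p\le n$, then $J=0$ or $J=\infty$. If $1<p\le p_*$ and $\rho$ is
nondecreasing, then
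\[
J=\Bigl(\frac{\Lambda}{K}\Bigr)^{1/(2-p)},
\]
where $1/0=\infty$, $1/\infty=0$ and
\begin{alignat*}{3}
\Lambda&=(p-1)n^p, &\qquad K&=\limsup_{\tau\to0+}\rho(\tau)^p\log|\log\tau|,
 &\qquad&\text{if }p=p_*,\\
\Lambda&=|\la|\Bigl(\frac{p}{2-p}\Bigr)^{p-1}, & K&=\lim_{\tau\to0+}\rho(\tau)^p,
 &&\text{if }p<p_*.
\end{alignat*}
\end{thm}

This is new already for $\Theta_{p,\theta}$ with $p<p_*$, where
$J=(\Lambda\theta)^{1/(2-p)}$. The lower bound in that case is implicit in the
proof of \cite[Proposition~1.4]{BB}, and we show that no boundary data
produce a larger jump. For $p=p_*$ and $r(\tau)^p=K\tau/\log|\log\tau|$ the
origin is irregular for every $K$, and $K$ determines the size of the jump.

The same barriers work for the complementary domains
\[
\Pi_r=\{(x,t): -T_0<t<0\text{ and }|x|<r(-t)\},
\]
which go back to Petrovski\u\i~\cite{Pet}. For powers $r$,
Bj\"orn--Bj\"orn--Gianazza~\cite[Theorem~1.1]{BBG} left open only the case of
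constant $\rho$ and $p<2$. A criterion of Petrovski\u\i\ type covering that
case was obtained in \cite{AP2} for $p_*<p<2$. The next result includes
$p\le p_*$ and shows that $p_*$ plays no role for $\Pi_r$.

\begin{prop}\label{prop-Pet}
Let $1<p<2$ and assume that $\rho$ is nonincreasing. Then the origin is regular
with respect to $\Pi_r$ if and only if
$\int_0\rho(\tau)^{-p/(2-p)}\,d\tau/\tau=\infty$.
\end{prop}

We do not treat domains without symmetry, and the following remains open.

\begin{openprob}
Find a Wiener criterion for arbitrary open sets when $1<p\le p_*$.
\end{openprob}

Sections~\ref{sect-prelim} and~\ref{sect-bdy} contain the background and a
reduction lemma. The necessity in Theorem~\ref{thm-main} is proved in
Section~\ref{sect-irreg} and the sufficiency in Section~\ref{sect-reg}.
Theorem~\ref{thm-jump} and Proposition~\ref{prop-Pet} are proved in
Sections~\ref{sect-jump} and~\ref{sect-Pet}.

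\section{Preliminaries}\label{sect-prelim}

\emph{We assume throughout that $n\ge2$ and $1<p\le n$, and write $\tau=-t$,}
\[
p'=\frac{p}{p-1},\qquad a=\frac{n-p}{p-1}\qquad\text{and}\qquad C_0=n(p')^{p-1}.
\]
Note that $a<n$ if and only if $p>p_*$, and that $a=n$ if $p=p_*$. The symbols
$\lesssim$ and $\simeq$ denote inequality and equality up to positive constant
factors, and $\sim$ means that the quotient tends to $1$.

We follow the terminology of \cite{BB} and \cite{BBGP}. Continuous weak
solutions of \eqref{eq-para} are \emph{$p$-parabolic}. A function
$u:\Omega\to(-\infty,\infty]$ is \emph{$p$-superparabolic} if it is lower
semicontinuous, finite in a dense set, and obeys the comparison principle with
respect to $p$-parabolic functions on space-time boxes. In that case $-u$ is
\emph{$p$-subparabolic}. These classes are preserved by adding constants and by
the scaling
\begin{equation}\label{eq-scaling}
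u\longmapsto D^{-1}u(Rx,D^{2-p}R^pt),\qquad D,R>0.
\end{equation}
Continuous weak supersolutions are $p$-superparabolic
\cite[Lemma~3.5]{KKP}. For all our explicit functions $W$, both $W$ and
$|\nabla W|^{p-2}\nabla W$ are locally Lipschitz. It is therefore enough to
check the sign of $\partial_tW-\Delta_pW$ almost everywhere.

\begin{thm}\label{thm-tools}
\textup{(\cite[Theorem~2.4 and Lemma~2.9]{BBGP})}
Let $u$ be $p$-superparabolic in a bounded open set $\Omega\subset\R^{n+1}$.
\begin{enumerate}
\item \textup{(Comparison)} Let $w$ be $p$-subparabolic in $\Omega$ and
$T\in\R$. If $\infty\ne\limsup w\le\liminf u\ne-\infty$ at every point of
$\bdy\Omega$ with $t<T$, then $w\le u$ in $\Omega\cap\{t<T\}$.
\item \textup{(Pasting)} Let $w$ be $p$-superparabolic in an open set
$\Omega'\subset\Omega$. The function equal to $\min\{u,w\}$ in $\Omega'$ and to
$u$ elsewhere is $p$-superparabolic in $\Omega$, provided that it is lower
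semicontinuous.
\end{enumerate}
\end{thm}

For $f\in C(\bdy\Omega)$, the \emph{lower Perron solution} $\lP f$ is the
supremum of the class $\mathcal L_f$ of $p$-subparabolic functions with
$\limsup u\le f$ everywhere on $\bdy\Omega$. The upper one is
$\uP f=-\lP(-f)\ge\lP f$. Both are bounded, and they are $p$-parabolic by
Kilpel\"ainen--Lindqvist~\cite[Theorem~5.1]{KL}.

Let $\phi\ge0$ be locally Lipschitz on an interval in $(0,\infty)$. We say that
$F$ has \emph{flux} $\phi$ if
\[
-F'(y)=G(y):=(y^{1-n}\phi(y))^{1/(p-1)}=\phi(y)^{1/(p-1)}y^{-a-1}.
\]
Then $\Delta_pF(|x|)=-|x|^{1-n}\phi'(|x|)$. More generally, if $D=D(\tau)>0$,
\begin{equation}\label{eq-radial}
R=(\tau D^{p-2})^{1/p}\quad\text{and}\quad y=\frac{|x|}{R},
\quad\text{then}\quad
\frac{\tau}{D}\,\Delta_p(DF(y))=-y^{1-n}\phi'(y).
\end{equation}
The sphere $|x|=r(\tau)$ corresponds to $y=\rho D^{(2-p)/p}$. The function with
flux $1$ that vanishes at $1$ is $\Gamma(y)=\int_y^1z^{-a-1}\,dz$.

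The following elementary lemma is used in both halves of the proof.

\begin{lem}\label{lem-seq}
Let $\eps>0$ and let $(d_k)_{k\ge k_0}$ be a bounded sequence of positive
numbers. Put $D_j=\max_kd_k2^{-\eps|j-k|}$ and $S=\{k:D_k=d_k\}$. Then
\[
d_j\le D_j\le2^{\eps|j-k|}D_k\quad\text{for all }j,k,
\qquad\text{and}\qquad \sum_jD_j\le C_\eps\sum_{k\in S}d_k.
\]
\end{lem}

\begin{proof}
The first two inequalities follow from the definition and the triangle
inequality. If the maximum defining $D_j$ is attained at $k$, then
$D_k\le2^{\eps|j-k|}D_j=d_k$, so $k\in S$. Hence
$D_j\le\sum_{k\in S}d_k2^{-\eps|j-k|}$, and we sum over $j$.
\end{proof}

Let $\tau_k=2^{-k}$ and $I_k=[\tau_k,\tau_{k-1}]$. A positive locally Lipschitz
function $D$, defined for small $\tau>0$, is \emph{$\eps$-slow} if
\[
|\tau D'|\le\eps D\quad\text{a.e.}\qquad\text{and}\qquad
\int_0D\,\frac{d\tau}{\tau}<\infty.
\]
Such a function tends to $0$ as $\tau\to0$. For every $\eps>0$ and every
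positive function $d$,
\begin{equation}\label{eq-slow}
\sum_{k\ge k_0}\sup_{I_k}d<\infty\quad\Longrightarrow\quad
d\text{ has an $\eps$-slow majorant near }0.
\end{equation}
To see this, apply Lemma~\ref{lem-seq} to $d_k=\sup_{I_k}d$, put
$D(\tau_k)=2^\eps D_k$, and interpolate $\log D$ linearly in $\log\tau$.

For $p>p_*$ we let
\[
\psi(s)=s^{p(n-p)/\la}\quad\text{if }p<n,\qquad
\psi(s)=\frac1{\log(e+1/s)}\quad\text{if }p=n.
\]
Since $a(p-2)+p=\la/(p-1)$, we have for $y=sD^{(2-p)/p}$ that
\begin{equation}\label{eq-balance}
\begin{aligned}
Dy^{-a}&=(D/\psi(s))^{\la/(p(p-1))} &&\text{if }p<n,\\
D\log(1/y)&=D\log(1/s)+(1-2/n)D\log D &&\text{if }p=n.
\end{aligned}
\end{equation}
Finally, put $\rho_k=\rho(\tau_k)$. As $r$ is nondecreasing,
\begin{equation}\label{eq-dyadic}
2^{-1/p}\rho_k\le\rho(\tau)\le2^{1/p}\rho_{k-1}\qquad\text{for }\tau\in I_k.
\end{equation}
Consequently, $\int_0\psi(\rho)\,d\tau/\tau$, $\sum_k\psi(\rho_k)$ and
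$\sum_k\sup_{I_k}\psi(\rho)$ converge or diverge together. The same is true
with $e^{-c/\rho^p}$ in place of $\psi(\rho)$, if convergence is understood as
convergence for some $c>0$.

\section{Boundary regularity}\label{sect-bdy}

A point $\xi_0\in\bdy\Omega$ is \emph{regular} if $\uP f(\xi)\to f(\xi_0)$ as
$\Omega\ni\xi\to\xi_0$, for every $f\in C(\bdy\Omega)$. Since
$\lP f\le\uP f=-\lP(-f)$, it is equivalent to require that
$\liminf_{\xi\to\xi_0}\lP f(\xi)\ge f(\xi_0)$ for every $f$. In particular, the
origin is regular for $\Theta_r$ if and only if $J=0$.

We need two known criteria, which are classical when $p=2$.

\begin{thm}\label{thm-known}
\textup{(\cite[Lemma~3.10, Theorem~3.11 and Proposition~4.1]{BBGP})}
Let $\xi_0=(x_0,t_0)\in\bdy\Omega$ and $\Omega_-=\Omega\cap\{t<t_0\}$.
\begin{enumerate}
\item If $\xi_0\notin\bdy\Omega_-$, or if $\xi_0$ is regular for $\Omega_-$, then
it is regular for $\Omega$.
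\item If $\xi_0$ lies on the boundary of an open ball in
$\R^{n+1}\setminus\Omega$ with centre $(x_1,t_1)$, and $x_1\ne x_0$, then
$\xi_0$ is regular for $\Omega$.
\end{enumerate}
\end{thm}

Let $E=\{(x,t):-T_0<t<0,\ |x|\le r(-t)\}$ be the hole in $\Theta_r$. Write
\[
Q(R,T)=\cB(0,R)\times[-T,0),
\]
and let $\cS(R,T)$ consist of all nonnegative continuous functions on $Q(R,T)$
that are $p$-superparabolic in its interior.

\begin{lem}\label{lem-reduce}
If $J>h>0$, then there is a bounded continuous $p$-superparabolic function $v$
in a cylinder $Q_0=B(0,\delta_0)\times(-\delta_0,0)$ such that
\[
v=h\ \text{ on }E\cap Q_0\qquad\text{and}\qquad
\liminf_{Q_0\ni\xi\to(0,0)}v(\xi)=0.
\]
In particular, if $Q=Q(R,T)\subset Q_0$ and $m=\inf_Qv$, then $m\le0$,
$v-m\in\cS(R,T)$ and $v-m\ge h$ on $E\cap Q$.
\end{lem}

\begin{proof}
After adding a constant, we have $f\in C(\bdy\Theta_r)$ with $f(0,0)>h$ and
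$\liminf_{\xi\to(0,0)}\lP f(\xi)=0$. Choose $\delta_0<\min\{1,T_0\}$ so that
$f>h$ on $Q_0\cap\bdy\Theta_r$.

Let $(x_0,t_0)\in Q_0\cap\bdy\Theta_r$. Then $0<|x_0|\le r(-t_0)$. Since $r$ is
nondecreasing, the open ball with centre $(0,t_0)$ and radius $|x_0|$ does not
meet $\Theta_r\cap\{t<t_0\}$. By Theorem~\ref{thm-known}, $(x_0,t_0)$ is
regular, so $\lP f>h$ near this point. Therefore the function equal to
$\min\{\lP f,h\}$ in $Q_0\cap\Theta_r$ and to $h$ in $Q_0\cap E$ is continuous.
It is $p$-superparabolic by pasting.
\end{proof}

\section{Supersolutions and irregularity}\label{sect-irreg}

Our supersolutions are sums of an almost self-similar profile and a function
of time. A correction in time of this kind was used for power functions in
\cite[Section~3.1]{AP1}. Here it accumulates to the integral in the test.

\begin{lem}\label{lem-upper}
Let $\phi>0$ be $C^1$ on $(0,\frac12]$, and put
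$\phi(y)=2\phi(\frac12)(1-y)_+$ for $y\ge\frac12$. Let $F$ have flux $\phi$ and
vanish on $[1,\infty)$. Assume that, for some $\sigma_0>1/p$ and $\eps_0>0$,
\begin{equation}\label{eq-profile}
y^{1-n}\phi'(y)\ge\sigma_0yG(y)+\eps_0F(y)\qquad\text{for all small }y>0.
\end{equation}
Then there is $\eps>0$ such that, for every $\eps$-slow function $D$,
\begin{equation}\label{eq-J-lower}
J\ge\liminf_{\tau\to0+}D(\tau)F\bigl(\rho(\tau)D(\tau)^{(2-p)/p}\bigr).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq-profile}, the function $\sigma_0yG+\eps_0F-y^{1-n}\phi'$ is bounded
above on $(0,\infty)$ by some $C\ge0$. Choose $0<\eps\le\eps_0$ with
$|p-2|\eps<1$ and $(1+|p-2|\eps)/p\le\sigma_0$. With $R$ and $y$ as in
\eqref{eq-radial}, we get
\[
0<\frac{1-|p-2|\eps}{p}\le\frac{\tau R'}{R}\le\sigma_0.
\]
In particular, $R\to0$ as $\tau\to0$. For $x\ne0$ and $0<\tau\le\tau_0$, let
\[
W(x,t)=C\int_\tau^{\tau_0}D(s)\,\frac{ds}{s}+D(\tau)F(y)\ge0.
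\]
Then $W$ is a supersolution, because
\[
\frac{\tau}{D}(\partial_tW-\Delta_pW)
=C-\frac{\tau D'}{D}F-\frac{\tau R'}{R}yG+y^{1-n}\phi'\ge0.
\]

Let $M>0$ be smaller than the right-hand side of \eqref{eq-J-lower}. Since $F$
is nonincreasing, $W\ge M$ for $0<|x|\le r(\tau)$ if $\tau_0$ is small enough.
Let $f=M(1-|x|-2|t|/\tau_0)_+$ and $u\in\mathcal L_f$. Comparison with $0$
gives $u\le0$ for $t<-\tau_0/2$. At each point of $\bdy\Theta_r$ with
$-\tau_0<t<0$, either $|x|=1$ and $f=0$, or $0<|x|\le r(\tau)$ and
$f\le M\le W$. So comparison in $\Theta_r\cap\{t>-\tau_0\}$ gives $u\le W$, and
hence $\lP f\le W$ in this set.

For fixed $x\ne0$ we have $F(y)=0$ when $\tau$ is small. Thus
\[
J\ge f(0,0)-\liminf_{\xi\to(0,0)}\lP f(\xi)\ge M-C\int_0^{\tau_0}D\,\frac{ds}{s}.
\]
Now let $\tau_0\to0$.
\end{proof}

\begin{prop}\label{prop-irr-super}
If $p_*<p\le n$ and $\int_0\psi(\rho)\,d\tau/\tau<\infty$, then $J=\infty$.
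\end{prop}

\begin{proof}
Let $\kappa=(n-a)/2>0$ and $\phi(y)=1+y^\kappa$ on $(0,\frac12]$. For small $y$,
\[
y^{1-n}\phi'=\kappa y^{-a-\kappa},\qquad yG\simeq y^{-a}\qquad\text{and}\qquad
F\simeq\Gamma,
\]
so \eqref{eq-profile} holds. Given $A>0$, use \eqref{eq-slow} to find an
$\eps$-slow $D\ge A\psi(\rho)$. Then $D\to0$ and $\rho\to0$ as $\tau\to0$. With
$y=\rho D^{(2-p)/p}$, \eqref{eq-balance} gives
\[
Dy^{-a}\ge A^{\la/(p(p-1))}\quad\text{if }p<n,\qquad
D\log(1/y)\ge A-o(1)\quad\text{if }p=n.
\]
In both cases $y\to0$, and the right-hand side of \eqref{eq-J-lower} is at least
a constant times a positive power of $A$. Let $A\to\infty$.
\end{proof}

Now let $p\le p_*$, so that $p<2$. Put
\[
b=\frac{p}{2-p}\qquad\text{and}\qquad
\nu=\frac{(n-1)(2-p)}{p-1}=2+\frac{|\la|}{p-1}.
\]
If $p=p_*$, then $b=n$ and $\nu=2$. For $\sigma>0$ and $0<y<1$, let
\[
\phi_\sigma(y)=\biggl(\frac{\sigma(2-p)}{p-1}\int_y^1z^{1-\nu}\,dz
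\biggr)^{-(p-1)/(2-p)}.
\]
For $c>0$ and $0<D<1$, define $s_c(D)>0$ by
\[
s_c(D)^p=c\quad\text{if }p<p_*,\qquad
s_c(D)^p=\frac{c}{\log(1/D)}\quad\text{if }p=p_*.
\]

\begin{lem}\label{lem-profile}
Let $p\le p_*$ and let $G$ correspond to $\phi_\sigma$. Then
\begin{equation}\label{eq-ode}
y^{1-n}\phi_\sigma'(y)=\sigma yG(y)\qquad\text{for }0<y<1.
\end{equation}
If $F$ has flux $\phi_\sigma$ near $0$, then $F(y)\sim yG(y)/b$ as $y\to0$, and
\begin{equation}\label{eq-limit}
\lim_{D\to0+}DF\bigl(s_c(D)D^{(2-p)/p}\bigr)
=\Bigl(\frac{\Lambda}{\sigma pc}\Bigr)^{1/(2-p)}.
\end{equation}
\end{lem}

\begin{proof}
We have
\begin{equation}\label{eq-G}
G(y)^{p-2}=\frac{\sigma(2-p)}{p-1}\,y^\nu\int_y^1z^{1-\nu}\,dz.
\end{equation}
Differentiating $\phi_\sigma$ gives
$\phi_\sigma'=\sigma y^{1-\nu}y^{\nu/(2-p)}G=\sigma y^nG$, which is
\eqref{eq-ode}. As $y\to0$, \eqref{eq-G} shows that
\[
G^{2-p}\sim\frac{|\la|}{\sigma(2-p)y^2}\quad\text{if }p<p_*,\qquad
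G^{2-p}=\frac{p-1}{\sigma(2-p)y^2\log(1/y)}\quad\text{if }p=p_*.
\]
Since $2/(2-p)=b+1$, l'H\^opital's rule gives $F\sim yG/b$. Therefore
\[
F^{2-p}\sim\frac{\Lambda}{\sigma py^p}\quad\text{if }p<p_*,\qquad
F^{2-p}\sim\frac{\Lambda}{\sigma py^p\,n\log(1/y)}\quad\text{if }p=p_*.
\]
For $y=s_c(D)D^{(2-p)/p}$ we have $y^p=s_c(D)^pD^{2-p}$. If $p=p_*$, then also
$n\log(1/y)\sim\log(1/D)$. This proves \eqref{eq-limit}.
\end{proof}

\begin{prop}\label{prop-irr-sub}
Let $c>0$. Assume either that $p<p_*$ and $\rho^p\le c$ near $0$, or that
$p=p_*$ and $\sum_k\sup_{I_k}e^{-c/\rho^p}<\infty$. Then
$J^{2-p}\ge\Lambda/c$.
\end{prop}

\begin{proof}
Let $\sigma>1/p$ and $\phi=\phi_\sigma$ on $(0,\frac12]$. By
Lemma~\ref{lem-profile}, \eqref{eq-profile} holds with any
$\sigma_0\in(1/p,\sigma)$ and a small $\eps_0$. Let $\eps$ be given by
Lemma~\ref{lem-upper}. Take $D=\tau^\eps$ if $p<p_*$, and an $\eps$-slow
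majorant $D$ of $e^{-c/\rho^p}$ if $p=p_*$. In both cases $\rho\le s_c(D)$ for
small $\tau$. As $F$ is nonincreasing, \eqref{eq-J-lower} and \eqref{eq-limit}
give $J^{2-p}\ge\Lambda/(\sigma pc)$. Let $\sigma\to1/p$.
\end{proof}

\section{Subsolutions and the proof of Theorem~\ref{thm-main}}\label{sect-reg}

The first lemma uses the power type solution from \cite{BBGP} and
\cite[Section~6]{BB}.

\begin{lem}\label{lem-parab}
Let $v\in\cS(R,T)$ satisfy $v(\,\cdot\,,-T)\ge\eta>0$ on $\cB(0,R)$. Then
\[
v\ge\eta\bigl(1-(|x|/R)^{p'}-C_0\eta^{p-2}T/R^p\bigr)\qquad\text{in }Q(R,T).
\]
In particular, $v\ge\eta/4$ in $Q(R/2,T)$ if $C_0\eta^{p-2}T\le R^p/4$.
\end{lem}

\begin{proof}
Compare $v$ with the $p$-parabolic function
$\eta-\eta(|x|/R)^{p'}-C_0\eta^{p-1}(t+T)/R^p$, which is at most $\eta$ and is
nonpositive for $|x|=R$.
\end{proof}

The next two lemmas quantify how much a thin cylinder raises a supersolution
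at later times.

\begin{lem}\label{lem-step-super}
Let $p_*<p\le n$. There are $A>1$ and $T_1,c_1>0$, depending only on $n$ and
$p$, with the following property. If $0<s\le\frac12$, $v\in\cS(1,AT_1)$ and
\[
v\ge2^{1/(p-1)}\Gamma(s)\qquad\text{on }\cB(0,s)\times[-AT_1,-T_1],
\]
then $v\ge c_1$ in $Q(\frac14,T_1)$.
\end{lem}

\begin{proof}
Let $\kappa=(n-a)/2$ and $\mu=2^{-1/(p-1)}\kappa^2$. Define $T_1$ by
$C_0\Gamma(\frac12)^{p-2}T_1=2^{-p}/4$, and let $A=1+1/(\mu T_1)$. Let $V$ have
flux $2-y^\kappa$ on $(0,1]$, with $V(1)=0$. Then
\[
\Gamma\le V\le2^{1/(p-1)}\Gamma\qquad\text{and}\qquad
\Delta_pV(|x|)=\kappa|x|^{-a-\kappa}.
\]
The function $z(t)=(1+\mu(t+T_1))^{1/\kappa}$ increases from $0$ to $1$ on
$[-AT_1,-T_1]$. In the set $\{s<|x|<z(t),\ -AT_1<t<-T_1\}$, the function
$W=V(|x|)-V(z(t))$ satisfies
\[
\partial_tW\le2^{1/(p-1)}z^{-a-1}\,\frac{\mu}{\kappa}\,z^{1-\kappa}
=\kappa z^{-a-\kappa}\le\Delta_pW.
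\]
Moreover, $W=0$ for $|x|=z(t)$, and $W\le V(s)\le v$ for $|x|=s$. By comparison
and continuity, $v(x,-T_1)\ge V(|x|)$ for $s\le|x|\le1$. Together with the
assumption, this gives $v(\,\cdot\,,-T_1)\ge\Gamma(\frac12)$ on
$\cB(0,\frac12)$. Lemma~\ref{lem-parab} concludes the proof, with
$c_1=\Gamma(\frac12)/4$.
\end{proof}

For $p=p_*$ the gain is exponentially small. Lemma~\ref{lem-parab} does not
preserve it for long enough, so we use the Barenblatt solution of exponential
type instead. Such solutions are well known at the critical exponent of fast
diffusion, cf.\ V\'azquez~\cite{Vaz}.

\begin{lem}\label{lem-step-crit}
Let $p=p_*$. There are $A>1$ and $T_1,c_1>0$, depending only on $n$, with the
following property. If $L\ge3$, $v\in\cS(e^L,AT_1L)$ and
\[
v\ge1\qquad\text{on }\cB(0,1)\times[-AT_1L,-T_1L],
\]
then $v\ge c_1e^{-nL}$ in $Q(e^L/4,T_1L)$.
\end{lem}

\begin{proof}
Recall that $a=n=p/(2-p)$ and $2-p=2/(n+1)$. Put $R=e^L$ and
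\[
c_1=2^{-1/(p-1)},\quad \mu=p'c_1^{p-2}n^{p-1},\quad T_1=\frac{p'}{2\mu},\quad
A=1+\frac{n+1}{T_1}.
\]
Let $V$ have flux $\frac12n^{p-1}(2-(\log y)/L)$ on $[1,R]$, with $V(R)=0$. Then
$c_1ny^{-n-1}\le-V'\le ny^{-n-1}$, and so
\[
c_1(y^{-n}-R^{-n})\le V(y)\le y^{-n}\qquad\text{and}\qquad
\Delta_pV(|x|)=\frac{n^{p-1}}{2L|x|^{n}}\ge\frac{V(|x|)}{2L}.
\]
The function
\[
g(t)=\Bigl(1+\frac{t+T_1L}{(n+1)L}\Bigr)^{1/(2-p)}
\]
increases from $0$ to $1$ on $[-AT_1L,-T_1L]$ and satisfies $g'=g^{p-1}/(2L)$.
Hence $g(t)V(|x|)$ is a subsolution in $\{1<|x|<R\}\times(-AT_1L,-T_1L)$. It is
at most $1$, and it vanishes initially and for $|x|=R$. Comparison gives
\begin{equation}\label{eq-tail}
v(x,-T_1L)\ge c_1(\min\{1,|x|^{-n}\}-R^{-n})\qquad\text{for }|x|\le R.
\end{equation}

Next, let $q=n/p'=(p-1)/(2-p)$ and
\[
\mathcal B=c_1Z^{-q},\qquad\text{where }Z=|x|^{p'}+e^{\mu(t+T_1L)}.
\]
Since $(q+1)(p-1)=q$, we have
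$|\nabla\mathcal B|^{p-2}\nabla\mathcal B=-(c_1n)^{p-1}Z^{-q}x$. Thus
\[
\Delta_p\mathcal B=-(c_1n)^{p-1}n\,e^{\mu(t+T_1L)}Z^{-q-1}=\partial_t\mathcal B,
\]
by the choice of $\mu$. Also $\mathcal B\le c_1\min\{1,|x|^{-n}\}$ for
$t\ge-T_1L$. So \eqref{eq-tail} and comparison give
$v\ge\mathcal B-c_1R^{-n}$ in $Q(R,T_1L)$. Since $R\ge16$, we have
$e^{\mu T_1L}=R^{p'/2}\le(R/4)^{p'}$. In $Q(R/4,T_1L)$ it follows that
$Z\le2(R/4)^{p'}\le(R/2)^{p'}$, and hence $\mathcal B\ge2c_1R^{-n}$.
\end{proof}

We now add up these gains along a selected sequence of nested cylinders. This
scheme is familiar from Wiener type estimates, and is used for $p>p_*$ in
\cite{AP2}.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
If the stated condition fails, then $J>0$ by Propositions~\ref{prop-irr-super}
and~\ref{prop-irr-sub} and the remarks after \eqref{eq-dyadic}. So assume that
it holds. Suppose that $J>h>0$, and let $v$ and $Q_0$ be as in
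Lemma~\ref{lem-reduce}. We shall reach a contradiction.

\emph{Case 1. $\limsup_{\tau\to0+}\rho(\tau)=\infty$.}
Apply Lemma~\ref{lem-parab} to $v-\inf_{Q_0}v$, with a small $T$, $R=r(T)$ and
$\eta=h-\inf_{Q_0}v$. This gives
\[
0=\liminf_{\xi\to(0,0)}v(\xi)\ge h-C_0\eta^{p-1}\rho(T)^{-p},
\]
which is false for suitable $T$. In particular, \ref{m-sub} is proved.

\emph{Case 2. $p\ge p_*$ and $\rho$ is bounded near $0$.}
We claim that there are $c_2>0$ and positive numbers $d_k$, $\omega_k$,
$k\ge k_0$, such that $(d_k)$ is bounded,
\begin{equation}\label{eq-claim1}
\sum_kd_k=\infty,\qquad|\log(\omega_j/\omega_k)|\le|\log(d_j/d_k)|,
\end{equation}
and, with $R_k=\tau_k^{1/p}\omega_k$, $Q_k=Q(R_k,A\tau_k)$ and
$Q_k'=Q(R_k/4,\tau_k)$,
\begin{equation}\label{eq-claim2}
\inf_{Q_k'}v\ge\inf_{Q_k}v+c_2d_k\qquad\text{whenever }Q_k\subset Q_0.
\end{equation}
Here $A$ and $T_1$ come from Lemma~\ref{lem-step-super} or~\ref{lem-step-crit}.
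Write $m_k=\inf_{Q_k}v$. As $r$ is nondecreasing, $v-m_k\ge h$ in the part of
$Q_k$ where $|x|\le r(\tau_k)$ and $t\le-\tau_k$.

If $p>p_*$, let $d_k=\delta\psi(\rho_k)$ with $0<\delta\le1$, and
$\omega_k=(d_k^{p-2}/T_1)^{1/p}$. Then \eqref{eq-claim1} holds, since
$|p-2|\le p$. By \eqref{eq-scaling},
\[
w(x,t)=\frac{v(R_kx,\tau_kt/T_1)-m_k}{d_k}\in\cS(1,AT_1).
\]
Moreover, $w\ge h/d_k$ on $\cB(0,s)\times[-AT_1,-T_1]$, where
$s=\min\{\frac12,T_1^{1/p}\rho_kd_k^{(2-p)/p}\}$. By \eqref{eq-balance},
\[
d_k\Gamma(s)\lesssim d_k+\delta^{\la/(p(p-1))}\quad\text{if }p<n,\qquad
d_k\Gamma(s)\lesssim d_k+\delta\quad\text{if }p=n.
\]
Since $\rho$ is bounded, we can fix $\delta$ so that
$2^{1/(p-1)}d_k\Gamma(s)\le h$ for all $k$. Lemma~\ref{lem-step-super} then
gives \eqref{eq-claim2}.

If $p=p_*$, let
\[
L_k=\max\Bigl\{3,\frac{h^{p-2}}{T_1\rho_k^p}\Bigr\},\quad d_k=e^{-nL_k},\quad
r_k=\Bigl(\frac{h^{p-2}\tau_k}{T_1L_k}\Bigr)^{1/p}\le r(\tau_k),
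\]
and choose $\omega_k$ so that $R_k=r_ke^{L_k}$. The series $\sum_kd_k$ diverges
by \ref{m-crit}. Up to an additive constant, $\log\omega_k$ equals
$L_k-p^{-1}\log L_k$, which is a $1$-Lipschitz function of $L_k\ge3$. So
\eqref{eq-claim1} holds. Lemma~\ref{lem-step-crit}, applied with $L=L_k$ to
$(v(r_kx,h^{2-p}r_k^pt)-m_k)/h$, gives \eqref{eq-claim2}. The claim is proved.

Now apply Lemma~\ref{lem-seq} with $\eps=1/(2p)$. Then
$\sum_{k\in S}d_k=\infty$, and \eqref{eq-claim1} shows that
\[
R_j\le2^{-(j-k)/(2p)}R_k\qquad\text{for }j,k\in S\text{ with }j>k.
\]
Fix an integer $N\ge4p$ with $2^N\ge A$. The sum of $d_k$ still diverges over
the intersection $S'$ of $S$ with some residue class modulo $N$. For $j>k$ in
$S'$ we have $Q_j\subset Q_k'$. After discarding finitely many indices, also
$Q_k\subset Q_0$ for all $k\in S'$. Iterating \eqref{eq-claim2}, we obtain
\[
0\ge\inf_{Q_j}v\ge\inf_{Q_0}v+c_2\sum_{k\in S',\,k<j}d_k
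\qquad\text{for all }j\in S'.
\]
This is impossible, since $v$ is bounded. Hence $J=0$.
\end{proof}

\section{The size of the jump}\label{sect-jump}

Lemma~\ref{lem-step-crit} loses a constant factor in the exponent. To get sharp
constants we use the profiles $\phi_\sigma$ again, now with $\sigma<1/p$, when
they give subsolutions.

Fix $p\le p_*$ and $0<\sigma<1/p$, and let $G$ be as in \eqref{eq-G}. Near
$y=1$ we have $G\simeq(1-y)^{-1/(2-p)}$, which is not integrable. As $p<2$, we
can therefore choose $Y\in(\frac12,1)$ so that
\begin{equation}\label{eq-Y}
F(y):=\int_y^YG(z)\,dz\qquad\text{satisfies}\qquad
C_0F(\tfrac12)^{p-2}\le2^{-p}/4.
\end{equation}
By the proof of Lemma~\ref{lem-profile}, $yG(y)$ is comparable on $(0,Y]$ to a
nonincreasing function. Hence there is $0<\beta<1/p$ such that
\begin{equation}\label{eq-beta}
\beta zG(z)\le(1/p-\sigma)yG(y)\qquad\text{for }0<y\le z\le Y.
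\end{equation}

\begin{lem}\label{lem-sharp}
Let $s,D,h,T>0$ be such that $y_0:=sD^{(2-p)/p}\le\frac14$ and $DF(y_0)\le h$.
Put $T'=T(y_0/Y)^{1/\beta}$. If $v\in\cS(sT^{1/p},T)$ and
\[
v(x,t)\ge h\qquad\text{for }|x|\le s\tau^{1/p},\ T'\le\tau\le T,
\]
then $v\ge\frac14DF(\frac12)$ in $Q(s(T')^{1/p},T')$.
\end{lem}

\begin{proof}
Let $R=R(\tau)$ and $y$ be as in \eqref{eq-radial}, with the constant $D$. Then
$y=y_0$ means that $|x|=s\tau^{1/p}$. Let $z(\tau)=y_0(T/\tau)^\beta$, so that
$z(T)=y_0$ and $z(T')=Y$. Since $\beta<1/p$, the set
\[
\Omega=\{(x,t):y_0<y<z(\tau),\ T'<\tau<T\}
\]
is contained in $Q(sT^{1/p},T)$. By \eqref{eq-ode} and \eqref{eq-beta}, the
function $W=D(F(y)-F(z(\tau)))$ satisfies
\[
\frac{\tau}{D}(\partial_tW-\Delta_pW)
=\beta zG(z)-(1/p-\sigma)yG(y)\le0\qquad\text{in }\Omega.
\]
Moreover, $W=0$ for $y=z(\tau)$, and $W\le h\le v$ for $y=y_0$. By comparison
and continuity, $v\ge DF(y)$ for $\tau=T'$ and $y_0\le y\le Y$. Hence
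$v(\,\cdot\,,-T')\ge DF(\frac12)$ on $\cB(0,R(T')/2)$. Since
$D^{p-2}T'=R(T')^p$, \eqref{eq-Y} and Lemma~\ref{lem-parab} give
$v\ge\frac14DF(\frac12)$ in $Q(R(T')/4,T')$. Finally,
$s(T')^{1/p}=y_0R(T')\le R(T')/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-jump}]
For $p>p_*$, combine Theorem~\ref{thm-main} with
Proposition~\ref{prop-irr-super}. So let $p\le p_*$.

For the lower bound, assume that $K<c'<c<\infty$. If $p<p_*$, then $\rho^p\le c$
near $0$. If $p=p_*$, then $e^{-c/\rho^p}\le|\log\tau|^{-c/c'}$ near $0$, and
$\sum_kk^{-c/c'}<\infty$. In both cases $J^{2-p}\ge\Lambda/c$, by
Proposition~\ref{prop-irr-sub}. Let $c\to K$.

For the upper bound, suppose that $J>h>(\Lambda/K)^{1/(2-p)}$, and let $v$ and
$Q_0$ be as in Lemma~\ref{lem-reduce}. Choose $0<c<c'<K$ and $\sigma<1/p$ with
$\Lambda/(\sigma pc)<h^{2-p}$. By \eqref{eq-limit}, the first two assumptions
in Lemma~\ref{lem-sharp} hold with $s=s_c(D)$ for all small $D$.

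Fix $T^*$ with $Q(r(T^*),T^*)\subset Q_0$, and assume that $\rho\ge s$ on
$[T_*,T^*]$. Let $m(T)$ be the infimum of $v$ over $Q(sT^{1/p},T)$.
Lemma~\ref{lem-sharp}, applied to $v-m(T)$, shows that
\[
m(T')\ge m(T)+\tfrac14DF(\tfrac12)\qquad\text{whenever }T_*\le T'<T\le T^*.
\]
Here $T'=T(y_0/Y)^{1/\beta}$, as in the lemma. Starting from $T^*$, we can use
this
\[
N=\biggl\lfloor\frac{\beta\log(T^*/T_*)}{\log(Y/y_0)}\biggr\rfloor
\]
times. Since $\inf_{Q_0}v\le m\le0$, we conclude that
\begin{equation}\label{eq-ND}
ND\le\frac{4\,|\inf_{Q_0}v|}{F(\frac12)}.
\end{equation}

If $p<p_*$, then $\rho^p\ge K>c=s^p$ everywhere. Fixing $D$ and letting
$T_*\to0$ contradicts \eqref{eq-ND}.

If $p=p_*$, let $T_*\to0$ along a sequence on which
$\rho(T_*)^p\ge c'/\log|\log T_*|$, and take $D=|\log T_*|^{-c/c'}$. Then
$s^p=c'/\log|\log T_*|$. As $\rho$ is nondecreasing, $\rho\ge s$ on
$[T_*,T^*]$. Moreover, $\log(Y/y_0)\lesssim\log|\log T_*|$, and so
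\[
ND\gtrsim\frac{|\log T_*|^{1-c/c'}}{\log|\log T_*|}\to\infty.
\]
This again contradicts \eqref{eq-ND}.
\end{proof}

\section{The complementary domains}\label{sect-Pet}

\begin{proof}[Proof of Proposition~\ref{prop-Pet}]
The monotonicity assumptions imply that $r$ is locally Lipschitz with
$0\le\tau r'/r\le1/p$. The function $d=\rho^{-p/(2-p)}$ is nondecreasing, and
$r^p=\tau d^{p-2}$.

Assume first that the integral diverges. Let $f\in C(\bdy\Pi_r)$ with
$f(0,0)=0$, let $m_0=\min f$ and let $\eps>0$. Choose $\tau_0$ so that $f>-\eps$
for $t\ge-\tau_0$. Since $p<2$, there is $\delta>0$ with
$\delta d(\tau_0)\le\eps$ and $\delta(1+p'/p)\le C_0\delta^{p-1}$. In
$\Pi_r\cap\{t>-\tau_0\}$, let
\[
W=\min\biggl\{-2\eps,\ m_0-\eps+\delta\int_\tau^{\tau_0}d(s)\,\frac{ds}{s}\biggr\}
+\delta d(\tau)\Bigl(\frac{|x|}{r(\tau)}\Bigr)^{p'}.
\]
Then
\[
\frac{\tau}{d}\,\partial_tW\le\delta(1+p'/p)\le C_0\delta^{p-1}
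=\frac{\tau}{d}\,\Delta_pW.
\]
Also $W\le-\eps$ everywhere, and $W\le m_0$ for $t=-\tau_0$. By pasting, the
function equal to $\max\{W,m_0\}$ for $t>-\tau_0$ and to $m_0$ otherwise belongs
to $\mathcal L_f$. It is at least $-2\eps$ near the origin, because the integral
diverges. Hence $\liminf_{\xi\to(0,0)}\lP f(\xi)\ge0$, and the origin is regular.

Assume now that the integral converges. By \eqref{eq-slow}, there is a
$\frac12$-slow $D\ge d$. With $R$ and $y$ as in \eqref{eq-radial}, we have
$R\le r$ and $\tau R'/R\ge1/(2p)$. Let $\alpha=1/(2-p)$ and
\[
P(y)=\int_0^y\Bigl(\frac{z}{(1-z)^{\alpha}}\Bigr)^{1/(p-1)}dz,\qquad0\le y<1.
\]
Its radial $p$-Laplacian is
$\Delta_pP=n(1-y)^{-\alpha}+\alpha y(1-y)^{-\alpha-1}$. Since
$\alpha/(p-1)>\alpha+1$, we see that $P\to\infty$ and $\Delta_pP+P=o(P')$ as
$y\to1$. So $\Delta_pP+\frac12P-yP'/(2p)$ is bounded above by some $C>0$. Let
\[
W=C\int_\tau^{\tau_0}D(s)\,\frac{ds}{s}+D(\tau)P(y)
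\qquad\text{for }y<1,\ 0<\tau<\tau_0.
\]
Then
\[
\frac{\tau}{D}(\partial_tW-\Delta_pW)\ge C-\frac P2+\frac{yP'}{2p}-\Delta_pP\ge0.
\]
By pasting, the function $U$ equal to $\min\{W,1\}$ for $y<1$ and to $1$ for
$y\ge1$ is $p$-superparabolic. Let $f=(1-2|t|/\tau_0)_+$. As in the proof of
Lemma~\ref{lem-upper}, comparison gives $\lP f\le U$ for $t>-\tau_0$. If
$\tau_0$ is small, then
\[
\lP f(0,t)\le C\int_0^{\tau_0}D\,\frac{ds}{s}<1=f(0,0)
\qquad\text{for }-\tau_0<t<0,
\]
so the origin is irregular.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AP1} {\sc Avelin, B. and Parviainen, M.},
Regularity of soda-can domains for the $p$-parabolic equation,
Preprint, 2026. {\tt arXiv:2610.06497}.

\bibitem{AP2} {\sc Avelin, B. and Parviainen, M.},
Wiener's criterion and resolutivity for the $p$-parabolic equation,
Preprint, 2026. {\tt arXiv:2610.26466}.

\bibitem{BB} {\sc Bj\"orn, A. and Bj\"orn, J.},
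Barriers, Barenblatt solutions and regularity of soda can domains for the heat
equation and nonlinear $p$-parabolic equations,
Preprint, 2026. {\tt arXiv:2604.27516}.

\bibitem{BBG} {\sc Bj\"orn, A., Bj\"orn, J. and Gianazza, U.},
The Petrovski\u\i\ criterion and barriers for degenerate and singular
$p$-parabolic equations, {\it Math. Ann.} {\bf368} (2017), 885--904.

\bibitem{BBGP} {\sc Bj\"orn, A., Bj\"orn, J., Gianazza, U. and Parviainen, M.},
Boundary regularity for degenerate and singular parabolic equations,
{\it Calc. Var. Partial Differential Equations} {\bf52} (2015), 797--827.

\bibitem{Doob} {\sc Doob, J. L.},
A probability approach to the heat equation,
{\it Trans. Amer. Math. Soc.} {\bf80} (1955), 216--280.

\bibitem{DE} {\sc Dvoretzky, A. and Erd\H os, P.},
Some problems on random walk in space, in
{\it Proceedings of the Second Berkeley Symposium on Mathematical Statistics and
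Probability}, pp.~353--367, Univ. of California Press, Berkeley, 1951.

\bibitem{KL} {\sc Kilpel\"ainen, T. and Lindqvist, P.},
On the Dirichlet boundary value problem for a degenerate parabolic equation,
{\it SIAM J. Math. Anal.} {\bf27} (1996), 661--683.

\bibitem{KKP} {\sc Korte, R., Kuusi, T. and Parviainen, M.},
A connection between a general class of superparabolic functions and
supersolutions, {\it J. Evol. Equ.} {\bf10} (2010), 1--20.

\bibitem{Pet} {\sc Petrovski\u\i, I.},
Zur ersten Randwertaufgabe der W\"armeleitungsgleichung,
{\it Compos. Math.} {\bf1} (1935), 383--419.

\bibitem{Spitzer} {\sc Spitzer, F.},
Some theorems concerning 2-dimensional Brownian motion,
{\it Trans. Amer. Math. Soc.} {\bf87} (1958), 187--197.

\bibitem{Vaz} {\sc V\'azquez, J. L.},
{\it Smoothing and Decay Estimates for Nonlinear Diffusion Equations},
Oxford Univ. Press, Oxford, 2006.

\end{thebibliography}

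\end{document}
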